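\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{known}{Theorem A}
\newcommand{\U}{\mathcal U}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\fin}{\mathrm{fin}}

\title{The strong averaging property via the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of R{\o}rdam's theorem on the strong averaging property
for automorphisms of unital $C^*$-algebras. We apply the parallelogram law to a
norm-minimizing sequence, and otherwise use only textbook facts. The theorems of
Connes, Kadison--Ringrose, Sakai, Olesen--Pedersen and Kishimoto behind the
original proof are not needed. The argument also removes the separability
hypothesis and shows that R{\o}rdam's necessary condition is sufficient, which
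answers a question of his.
\end{abstract}

\section{Introduction}

Let $A$ be a nonzero unital $C^*$-algebra with unitary group $\U(A)$, and let
$\alpha$ be an automorphism of $A$. For $b\in A$ put
\[
C^\alpha(b)=\overline{\operatorname{conv}}\,\{vb\alpha(v)^*: v\in\U(A)\}
\qquad\text{(norm closure)}.
\]
One says that $\alpha$ has the \emph{averaging property} if $0\in C^\alpha(1)$,
and the \emph{strong averaging property} if $0\in C^\alpha(b)$ for all $b\in A$.

Ideals are always norm closed and two-sided. The automorphism $\alpha$ is
\emph{residually outer} if it induces an outer automorphism of $A/I$ for every
proper ideal $I$ with $\alpha(I)=I$. It is \emph{residually properly outer} if
each induced automorphism is properly outer in Elliott's sense \cite{Ell}: on
every nonzero invariant ideal it has distance $2$ from the multiplier inner
automorphisms.

Let $\bar\alpha$ be the normal extension of $\alpha$ to $A^{**}$, and let
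$\bar\alpha_\fin$ be its restriction to the largest finite central summand
$A^{**}_\fin$. An automorphism of a von Neumann algebra is \emph{properly outer}
if it is outer on every nonzero invariant central summand. For
$\bar\alpha_\fin$ this holds vacuously when $A^{**}_\fin=0$.

\subsection*{Previous results}

Popa \cite[Corollary 4.1]{Popa} introduced the strong averaging property and
established it for suitably outer automorphisms of simple $C^*$-algebras with
the Dixmier property. The best general result I know of is due to R{\o}rdam.

\begin{known}[{\cite[Theorem 2.18]{Ror}}]
In \textup{(ii)} and \textup{(iii)} assume that $A$ is separable.
\begin{enumerate}
\item[\textup{(i)}] If $\alpha$ has the strong averaging property, then $\alpha$
is residually outer and $\bar\alpha_\fin$ is properly outer.
\item[\textup{(ii)}] If $\alpha$ is residually outer and $\bar\alpha_\fin$ is
properly outer, then $\Ad_u\circ\alpha$ has the averaging property for every
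$u\in\U(A)$.
\item[\textup{(iii)}] If $\alpha$ is residually properly outer and
$\bar\alpha_\fin$ is properly outer, then $\alpha$ has the strong averaging
property.
\end{enumerate}
\end{known}

R{\o}rdam obtained the converse of (i) for commutative algebras, and for
separable algebras that are simple or have stable rank one. He asked whether it
holds in general \cite[Question 2.24]{Ror}. Related averaging theorems are due
to Marrakchi \cite{Mar}, for inclusions of von Neumann algebras, and to Kennedy
and Ursu \cite{KU}, who use injective envelopes and $C^*$-convexity. I know of
no proof of Theorem A other than the original one.

\subsection*{What is new}

We give a simpler proof, which also yields a stronger statement.

\begin{theorem}\label{main}
An automorphism $\alpha$ of an arbitrary unital $C^*$-algebra has the strong
averaging property if and only if $\alpha$ is residually outer and
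$\bar\alpha_\fin$ is properly outer.
\end{theorem}

This answers R{\o}rdam's question, and it contains all of Theorem A without
separability. Part (i) is the ``only if'' direction. Part (ii) follows because
$C^{\Ad_u\circ\alpha}(1)=C^\alpha(u)u^*$. Part (iii) follows because a properly
outer automorphism is outer.

Here is the idea. If $0\notin C^\alpha(b)$, take a sequence in $C^\alpha(b)$
that minimizes the operator norm. In a representation supplied by the
Hahn--Banach theorem, it converges strongly to a unitary that implements
$\alpha$. Either the representation has a finite summand, or the sequence
converges \emph{in norm} modulo a proper ideal.

\subsection*{Facts used}

Apart from basic $C^*$-algebra theory, the Hahn--Banach theorem and the
universal property of $A^{**}$, we use only the following.

\begin{enumerate}
\item[(S1)] If $\varphi\in A^*$ has norm one, there is a state $\psi$ with
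$|\varphi(x)|^2\le\psi(x^*x)$ for all $x\in A$. This comes from the polar
decomposition of $\varphi$ \cite[Section III.4]{Tak}.
\item[(S2)] For a unital representation $\pi$ of $A$, the convex hull of
$\pi(\U(A))$ is strongly dense in the unit ball of $\pi(A)''$. This combines the
Russo--Dye and Kaplansky theorems \cite[1.1.12, 2.3.3]{Ped}.
\item[(S3)] In a von Neumann algebra, the range projections of $x$ and $x^*$ are
equivalent; the supremum of finitely many finite projections is finite; and a
properly infinite projection is the sum of two orthogonal projections equivalent
to it \cite[Sections 6.1, 6.3]{KR}. Here a projection $p\ne0$ is
\emph{properly infinite} if $zp$ is zero or infinite for every central
projection $z$. The algebra is properly infinite if its unit is.
\item[(S4)] A nonzero finite von Neumann algebra has a normal tracial state
\cite[Section 8.2]{KR}.
\end{enumerate}

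\section{The two obstructions}

For a unital $*$-homomorphism $\rho\colon A\to B$ and a unitary $w\in B$,
consider the relation
\begin{equation}\label{fix}
\rho(v)\,w\,\rho(\alpha(v))^*=w\qquad\text{for all }v\in\U(A).
\end{equation}
Since unitaries span $A$, it says that $\rho(\alpha(a))=w^*\rho(a)w$ for all
$a\in A$. We name two conditions.
\begin{enumerate}
\item[(Q)] There are $\rho$ and $w$ satisfying \eqref{fix} with
$B=\rho(A)\neq0$.
\item[(F)] There are $\rho$ and $w$ satisfying \eqref{fix} with $B$ a nonzero
finite von Neumann algebra in which $\rho(A)$ is $\sigma$-weakly dense.
\end{enumerate}

Condition (Q) says exactly that $\alpha$ is not residually outer, because
\eqref{fix} forces $\alpha(\ker\rho)=\ker\rho$.

Condition (F) says exactly that $\bar\alpha_\fin$ is not properly outer. Indeed,
given (F), the normal extension $\bar\rho\colon A^{**}\to B$ is surjective and
satisfies $\bar\rho\circ\bar\alpha=\Ad_{w^*}\circ\bar\rho$. Its kernel
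$(1-z)A^{**}$ is therefore invariant, and $\bar\alpha$ is inner on the finite
summand $zA^{**}\cong B$. Conversely, given such a summand, take $\rho(a)=za$.

So Theorem \ref{main} asserts that \emph{the strong averaging property fails if
and only if \textup{(Q)} or \textup{(F)} holds}.

\begin{proof}[Proof of the ``only if'' direction of Theorem \ref{main}]
This is the argument of \cite{Ror}. If (Q) holds, choose $b$ with $\rho(b)=w$.
By \eqref{fix}, $\rho$ has the constant value $w$ on $C^\alpha(b)$, so
$0\notin C^\alpha(b)$.

If (F) holds, let $\tau$ be a normal tracial state on $B$ and put
$f(x)=\tau(\rho(x)w^*)$. Since $\tau(ww^*)=1$ and $\rho(A)$ is $\sigma$-weakly
dense, $f(b)\ne0$ for some $b\in A$. By \eqref{fix},
\[
f(vb\alpha(v)^*)=\tau\bigl(\rho(v)\rho(b)w^*\rho(v)^*\bigr)=f(b)
\qquad(v\in\U(A)).
\]
Thus $f$ is a nonzero constant on $C^\alpha(b)$, and again
$0\notin C^\alpha(b)$.
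\end{proof}

\section{Norm convergence modulo an ideal}

In this section $M\subseteq B(H)$ is a properly infinite von Neumann algebra.
The first lemma is folklore, and we prove it for completeness.

\begin{lemma}\label{full}
If a projection $p\in M$ lies in no proper ideal, there is an isometry $s\in M$
with $ps=s$.
\end{lemma}

\begin{proof}
The linear span of $MpM$ is norm dense, so it contains an invertible element.
Hence $1=\sum_{i=1}^m a_ipb_i$ for some $a_i,b_i\in M$. The range projections
$e_i$ of $a_ip$ satisfy $e_i\precsim p$ and $\bigvee_i e_i=1$. If $z$ is a
central projection with $zp$ finite, then $z=\bigvee_i ze_i$ is finite, so
$z=0$. Thus $p$ is properly infinite, and (S3) gives $t_1,\dots,t_m\in pMp$ with
$t_i^*t_j=\delta_{ij}p$. The element $c=\sum_i t_ib_i$ satisfies $pc=c$ and has
the left inverse $\sum_i a_it_i^*$. Take $s=c(c^*c)^{-1/2}$.
\end{proof}

\begin{lemma}\label{ideal}
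Let $\xi\in H$ be a unit vector, and let $y_1,y_2,\ldots\in M$ satisfy
\[
\sum_{n\ge1}2^n\|y_ns\xi\|^2<1\qquad\text{for every isometry }s\in M.
\]
Then there is a proper ideal $J$ of $M$ such that $\|y_n+J\|\to0$.
\end{lemma}

\begin{proof}
Put $h_k=\sum_{n\le k}2^ny_n^*y_n$, and let $J_k$ be the ideal generated by
$(h_k-1)_+$. This is the smallest ideal modulo which $h_k\le1$. Since
$h_k\le h_{k+1}$, we have $J_k\subseteq J_{k+1}$.

Suppose that $J_k=M$. Then the spectral projection $p=1_{(1,\infty)}(h_k)$ lies
in no proper ideal, because $(h_k-1)_+=p(h_k-1)_+$. Lemma \ref{full} gives an
isometry $s$ with $ps=s$. As $h_k\ge p$, we get
$\langle h_ks\xi,s\xi\rangle\ge1$, contrary to the hypothesis.

So each $J_k$ is proper, and hence at distance $1$ from the unit. The norm
closure $J$ of $\bigcup_kJ_k$ is therefore a proper ideal. In $M/J$ we have
$2^ny_n^*y_n\le h_n\le1$ for all $n$.
\end{proof}

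\section{Proof of the ``if'' direction of Theorem \ref{main}}

Suppose that $0\notin C:=C^\alpha(b)$ for some $b\in A$. We must prove (Q) or
(F). Rescale $b$ so that $\inf_{x\in C}\|x\|=1$. Note that $C$ is invariant
under the isometric maps $x\mapsto vx\alpha(v)^*$, $v\in\U(A)$.

\medskip
\noindent\textbf{Step 1: the parallelogram estimate.}
Separating $C$ from the open unit ball gives $\varphi\in A^*$ of norm one with
$\operatorname{Re}\varphi\ge1$ on $C$. Choose $\psi$ as in (S1), let
$(\pi,H,\xi)$ be its GNS representation, and put $M=\pi(A)''$. Then
$\|\pi(x)\xi\|\ge|\varphi(x)|\ge1$ for all $x\in C$.

If $x\in C$ and $u\in\U(A)$, then $\alpha^{-1}(u^*)\,xu\in C$. The unitary
factor on the left does not change the length of a vector, so
\begin{equation}\label{lower}
\|\pi(x)\pi(u)\xi\|\ge1\qquad(x\in C,\ u\in\U(A)).
\end{equation}
We claim that for all $x,y\in C$ and every contraction $t\in M$,
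\begin{equation}\label{para}
\|\pi(x-y)t\xi\|^2\le2\|x\|^2+2\|y\|^2-4.
\end{equation}
By the parallelogram law, the left side equals
\[
2\|\pi(x)t\xi\|^2+2\|\pi(y)t\xi\|^2
-4\bigl\|\pi\bigl(\tfrac{x+y}{2}\bigr)t\xi\bigr\|^2 .
\]
Since $\frac{x+y}2\in C$, inequality \eqref{lower} gives \eqref{para} for
$t\in\pi(\U(A))$. The set of $t\in M$ satisfying \eqref{para} is convex and
strongly closed, so the claim follows from (S2).

\medskip
\noindent\textbf{Step 2: a minimizing sequence converges to an implementing
unitary.}
Choose $x_n\in C$ with $\|x_n\|^2\le1+8^{-n}$ for $n\ge1$. By \eqref{para}, the
bounded sequence $\pi(x_n)$ is Cauchy at each vector of the dense subspace
$M\xi$. It therefore converges strongly to some $w\in M$, and $\|w\|\le1$.
Taking $x=x_n$, $y=x_m$ in \eqref{para} and letting $m\to\infty$ gives
\begin{equation}\label{rate}
\|(\pi(x_n)-w)t\xi\|^2\le2\cdot8^{-n}\qquad(t\in M,\ \|t\|\le1).
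\end{equation}
Taking instead $x=x_n$, $y=vx_n\alpha(v)^*$ and letting $n\to\infty$ gives
\begin{equation}\label{inv}
\pi(v)\,w\,\pi(\alpha(v))^*=w\qquad(v\in\U(A)).
\end{equation}

By \eqref{lower}, $\|w\pi(u)\xi\|\ge1$ for all $u\in\U(A)$. Hence the positive
operator $1-w^*w$ annihilates the vectors $\pi(u)\xi$. These span a dense
subspace, so $w^*w=1$. By \eqref{inv}, $ww^*$ commutes with $\pi(\U(A))$, and
hence with $w\in M$. Therefore
\[
ww^*=w^*w(ww^*)=w^*(ww^*)w=1,
\]
and $w$ is unitary.

\medskip
\noindent\textbf{Step 3: the dichotomy.}
If $M$ has a nonzero finite central projection $z$, then by \eqref{inv}
condition (F) holds with $B=zM$, $\rho(a)=z\pi(a)$ and the unitary $zw$.

Otherwise $M$ is properly infinite. Since
$\sum_{n\ge1}2^n\cdot2\cdot8^{-n}=\frac23<1$, estimate \eqref{rate} lets us
apply Lemma \ref{ideal} to $y_n=\pi(x_n)-w$. We obtain a quotient map
$q\colon M\to M/J\ne0$ such that $q(\pi(x_n))\to q(w)$ in norm. The
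$*$-homomorphism $\rho=q\circ\pi$ has norm closed range, so the unitary $q(w)$
belongs to $\rho(A)$. By \eqref{inv}, condition (Q) holds. \qed

\section{Comparison with the original proof, and credits}

The proof of Theorem A(ii),(iii) in \cite{Ror} constructs averages in $A^{**}$,
after splitting $\bar\alpha$ into a properly outer part and an inner part.
\begin{itemize}
\item On the properly outer part it uses Connes' characterization of proper
outerness \cite{Con} and an exhaustion by projections.
\item On the inner part it needs positive elements $h$ of norm one with
$\|h\alpha(h)\|$ or $\|hb\alpha(h)\|$ small. For (ii) these come from the
Kadison--Ringrose theorem on automorphisms at distance less than $2$ from the
identity \cite{KR67}, Sakai's derivation theorem \cite{Sak}, and the
Olesen--Pedersen sine-cosine theorem \cite{OP}. For (iii) they come from the
work of Olesen--Pedersen and Kishimoto on proper outerness \cite{OP,Kis}.
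\item These elements are turned into averages by a lemma on properly infinite
projections, a comparison result for biduals of separable algebras, and a second
exhaustion over the centre.
\end{itemize}
Sections 3 and 4 replace all three items, and they quote no theorem about
automorphisms, derivations or the Dixmier property. The saving comes from
minimizing the \emph{operator} norm while measuring differences in a
\emph{Hilbert space} norm. This makes \eqref{rate} uniform in $t$, and that
uniformity is what moves $w$ from the weak closure into a quotient of $A$.

Several ingredients have older sources. Finding a fixed point by minimizing a
Hilbert space norm over an invariant convex set is classical, particularly in
finite von Neumann algebras. Treating Dixmier averaging by the Hahn--Banach
theorem, with traces governing the finite case and quotients the properly
infinite case, goes back to Haagerup and Zsid\'o \cite{HZ}; see also \cite{ART}.
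Lemma \ref{ideal} is modelled on the usual proof that fast $L^2$-convergence
implies convergence almost everywhere.

\end{document}
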